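\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\bv}[1]{[\![#1]\!]}

\title{On splitting uncountable-fold Borel covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

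\begin{abstract}
Suppose that every real lies in at least $\kappa$ members of a family of closed sets, where $\kappa$ is uncountable. Must the family contain $\kappa$, or at least two, disjoint subcovers? Elekes, M\'atrai and Soukup gave a positive answer in Cohen extensions of models of GCH with square principles, and a negative one under $MA_\kappa(\sigma\text{-centered})$.

We extend the positive result to Borel sets, to random reals and to arbitrary ground models. There are $\kappa$ disjoint subcovers whenever $\kappa$ exceeds the continuum of the ground model. If the ground model satisfies the Singular Cardinal Hypothesis and square principles, equality is also allowed. This bound is optimal, and relative to large cardinals the square principles cannot be omitted, even under GCH. For the negative result a $Q$-set of size $\kappa$ suffices. If there is an uncountable $Q$-set, then an unsplittable $\omega_1$-fold cover by only $\omega_1$ closed sets exists if and only if $\dd=\omega_1$. These results answer two problems of Elekes, M\'atrai and Soukup.
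\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC codes: Primary 03E05, 03E35; Secondary 03E15, 03E17, 03E50, 03E55.}
\footnotetext{Key Words: splitting covers, Borel set, Cohen real, random real, square principle, Chang's Conjecture, $Q$-set, dominating number.}}

\section{Introduction}

Let $\kappa$ be an infinite cardinal. A union of $\kappa$ disjoint covers of a space covers every point at least $\kappa$ times. When is the converse true for covers by simple sets, such as the closed subsets of $\real$?

Elekes, M\'atrai and Soukup \cite{EMS} proved that the converse fails for $\kappa=\omega$, and that for uncountable $\kappa$ the question is independent of ZFC. Their result has two halves. If GCH holds, together with $\square_\mu$ at the singular cardinals of countable cofinality, then after adding Cohen reals every $\kappa$-fold closed cover of a second countable space splits into $\kappa$ subcovers, for all uncountable $\kappa$ \cite[Theorem 6.5]{EMS}. On the other hand, $MA_\kappa(\sigma\text{-centered})$ yields a $\kappa$-fold cover of $\real$ by translates of a compact set which has no two disjoint subcovers \cite[Theorem 6.1]{EMS}. They asked what happens after adding random reals to a model of GCH, and whether an unsplittable $\omega_1$-fold closed cover of $\real$ can have just $\omega_1$ members \cite[Problems 8.3 and 8.4]{EMS}.

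The geometric side of the subject has been developed since then, see e.g.\ Kov\'acs and T\'oth \cite{KT}, but we know of no later work on these two problems. The positive half of the independence result rests on the weak Freese--Nation property of $\pw(\omega)$, established in the Cohen model by Fuchino and Soukup \cite{FS}. Geschke showed that this property fails in the random model (see the introduction of \cite{FGSS}). Fuchino, Geschke, Shelah and Soukup \cite{FGSS} showed that without square principles it may fail in a Cohen extension of a model of GCH. So a different argument is needed to go further. Here we strengthen both halves.

In Section \ref{s:pos} we add $\lambda$ Cohen or random reals to an \emph{arbitrary} ground model, whose continuum we denote by $\theta$, and consider covers by \emph{Borel} sets. Our main result, Theorem \ref{t:main}, shows that every $\kappa$-fold cover splits into $\kappa$ subcovers if $\kappa>\theta$. Assumptions on singular cardinals are used only to add the single case $\kappa=\theta$. Moreover, if $\lambda^\omega=\lambda$ then every uncountable-fold cover splits into infinitely many subcovers.

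In Section \ref{s:neg} we show that these statements are best possible. Over a model of Martin's Axiom, for no uncountable $\kappa<\theta$ do all $\kappa$-fold closed covers split into $\omega_1$ subcovers. Relative to large cardinals, there is a model of GCH over which adding $\aleph_\omega$ Cohen or random reals produces an $\omega_1$-fold closed cover without two disjoint subcovers. Thus the square principles cannot be removed from \cite[Theorem 6.5]{EMS}. The answer to the problem on random reals is positive unless $\kappa=\omega_1$ and $\lambda>\cf(\lambda)=\omega$, and in the first remaining case it depends on the ground model.

In Section \ref{s:Q} we replace $MA_\kappa(\sigma\text{-centered})$ by one of its consequences, the existence of a $Q$-set of size $\kappa$. We then solve the problem on covers with $\omega_1$ members. An unsplittable one exists if there is an uncountable $Q$-set and $\dd=\omega_1$, while all of them split if $\dd>\omega_1$. The latter conclusion was known under the stronger assumption $\mathrm{cov}(\mathcal M)>\omega_1$ \cite[Proposition 6.9]{EMS}. All our counterexamples consist of distinct translates of one compact set. Two questions are collected in Section \ref{s:open}.

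\section{Terminology}

Our set theoretic notation follows \cite{J}. We write $\cc$ for $2^\omega$, and $\dd$ for the least size of a family that is cofinal in $\omega^\omega$ under eventual domination. If $z$ is a set of finite sequences, $[z]$ is the set of infinite sequences all of whose finite initial segments lie in $z$. A set $A\su2^\omega$ is a \emph{$Q$-set} if each of its subsets is $F_\sigma$ in $A$. Countable $Q$-sets are allowed.

\begin{definition}
For an indexed family $\HH=(F_i)_{i\in I}$ of subsets of $X$ put $\HH(x)=\{i\in I: x\in F_i\}$. Repetitions are allowed, and the \emph{size} of $\HH$ is $|I|$. The family is a \emph{$\kappa$-fold cover} if $|\HH(x)|\ge\kappa$ for all $x\in X$. It \emph{splits into $\nu$ subcovers} if $I$ can be partitioned into $\nu$ sets each of which meets every $\HH(x)$. As in \cite{EMS}, a coloring $c:I\to\On$ is \emph{$[\kappa,\infty)$-good} if $|\HH(x)|\su c[\HH(x)]$ whenever $|\HH(x)|\ge\kappa$.
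\end{definition}

If $\nu\ge\kappa$, then a $\nu$-fold cover with a $[\kappa,\infty)$-good coloring splits into $\nu$ subcovers. Most of our counterexamples come from sets of the following kind.

\begin{definition}
A set $A\su2^\omega$ is \emph{$(\kappa,\nu)$-indivisible} if for every $c:A\to\nu$ there is a relatively closed $Y\su A$ with $|Y|\ge\kappa$ and $c[Y]\ne\nu$.
\end{definition}

\begin{proposition}\label{p:red}
There is a compact $K\su\real$ such that the following hold whenever $\omega\le\kappa\le\cc$ and $\nu\ge2$.
\begin{enumerate}
\item If $2^\omega$ has a $\kappa$-fold closed cover of size $\tau\le\cc$ which does not split into $\nu$ subcovers, then $\real$ has such a cover consisting of $\tau$ distinct translates of $K$.
\item If there is a $(\kappa,\nu)$-indivisible set, then $\real$ has a $\kappa$-fold cover by distinct translates of $K$ which does not split into $\nu$ subcovers.
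\end{enumerate}
\end{proposition}

The set $K$ is provided by the next lemma. Digit expansions are used for a similar purpose in \cite[Lemma 6.3]{EMS}.

\begin{lemma}\label{l:K}
There are a Cantor set $C\su\real$ and a compact $K\su\real$ such that
\begin{enumerate}
\item[(a)] each closed $F\su C$ equals $(K+t)\cap C$ for continuum many $t$;
\item[(b)] each $x\notin C$ is an interior point of a translate of $K$ disjoint from $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ and $D$ consist of the sums $\sum_{n\ge1}\varepsilon_n10^{-2n}$ and $\sum_{n\ge1}\varepsilon_n10^{1-2n}$, respectively, with $\varepsilon_n\in\{0,1\}$. Decimal expansions with digits $-1,0,1$ are unique, so $(c,d)\mapsto c-d$ is injective on $C\times D$. Since $D$ is homeomorphic to $2^\omega\times2^\omega$, there is a closed $U\su C\times D$ such that every closed subset of $C$ is the section $U^d$ for continuum many $d$. Put $K_0=\{c-d:(c,d)\in U\}\su[-1,1]$. Then $(K_0+d)\cap C=U^d$ for $d\in D$.

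The symmetric compact set $C-C$ is null, hence nowhere dense. Choose nondegenerate closed intervals $J_n\su(0,2^{-n})\sm(C-C)$ recursively, each so close to $0$ that $J_m-J_n$ misses $C-C$ for all $m<n$. For $j=0,1$ let $L_j=\{0\}\cup\bigcup_nJ_{2n+j}$. If $x\notin C$, then at most one of $x+L_0$ and $x+L_1$ meets $C$. Set
\[
K=K_0\cup(10+L_0)\cup(30+L_1).
\]
The translations by members of $D$ give (a).

Let $x\notin C$. The set $K+x-10$ can meet $C$ only if $x$ is within distance $2$ of $10$, $0$ or $-20$. For $K+x-30$ the corresponding numbers are $30$, $20$ and $0$. If both translates met $C$, we would have $|x|\le2$, and both $x+L_0$ and $x+L_1$ would meet $C$. So for some $j$ a translate $K'\supseteq x+L_j$ of $K$ misses $C$. By compactness $K'-u$ misses $C$ for all small $u$. Taking $u$ in the interior of $L_j$ gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:red}]
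1. Identify $2^\omega$ with $C$, and let $(F_i)_{i<\tau}$ be the cover. Choose distinct $t_i$ with $(K+t_i)\cap C=F_i$. From each rational interval contained in the open set $\{t:(K+t)\cap C=\es\}$ choose $\kappa$ points. By (b), the translations by these points cover $\real\sm C$ at least $\kappa$ times. Together with the sets $K+t_i$ we get a $\kappa$-fold cover of $\real$ by $\tau$ translates. Any splitting of it induces a splitting of $(F_i)_{i<\tau}$.

2. Let $A$ be $(\kappa,\nu)$-indivisible. In the Cantor space $\pw(2^{<\omega})$ take the closed sets $F_a=\{z:a\in[z]\}$ for $a\in A$, and $\kappa$ copies of $\{z\}$ for each $z$ with $|[z]\cap A|<\kappa$. This is a $\kappa$-fold cover of size at most $\cc$. A coloring of it with $\nu$ colors induces a coloring of $A$, which omits a color on a relatively closed set $Y$ of size at least $\kappa$. Let $z$ be the set of finite initial segments of members of $Y$. Then $[z]\cap A=Y$, so $z$ is covered only by the sets $F_a$ with $a\in Y$. Hence the cover does not split into $\nu$ subcovers, and statement 1 applies.
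\end{proof}

\section{Cohen and random reals}\label{s:pos}

Throughout this section $V$ is a model of ZFC, $\theta=\cc^V$, $\lambda$ is an infinite cardinal, and $V[G]$ is obtained by adding either $\lambda$ Cohen reals or $\lambda$ random reals.

\begin{theorem}\label{t:main}
In $V[G]$, let $\HH=(F_i)_{i\in I}$ be a family of Borel subsets of a second countable space $X$.
\begin{enumerate}
\item $\HH$ has a $[\theta^+,\infty)$-good coloring.
\item Suppose that in $V$ both $\mu^\omega=\mu^+$ and $\square_\mu$ hold for all cardinals $\mu$ with $\theta<\mu\le\lambda$ and $\cf(\mu)=\omega$. Then $\HH$ has a $[\theta,\infty)$-good coloring.
\item Suppose that $\lambda^\omega=\lambda$ in $V$. Then there is $c:I\to\omega$ such that $c[\HH(x)]=\omega$ whenever $\HH(x)$ is uncountable.
\end{enumerate}
\end{theorem}

Theorem 6.5 of \cite{EMS} is the case of statement 2 in which GCH holds in $V$, the reals added are Cohen reals, and the sets are closed. Concerning \cite[Problem 8.3]{EMS} we get the following.

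\begin{corollary}\label{c:gch}
Assume GCH in $V$, and let $\HH$ be a $\kappa$-fold Borel cover of $\real$ in $V[G]$. If $\kappa\ge\omega_2$, then $\HH$ splits into $\kappa$ subcovers. If $\kappa=\omega_1$, then $\HH$ splits into $\omega$ subcovers when $\cf(\lambda)>\omega$, and into $\omega_1$ subcovers when $V$ satisfies $\square_\mu$ for all singular $\mu\le\lambda$ of countable cofinality.
\end{corollary}

We work in $V$ unless stated otherwise. The assumption of statement 2 enters only through the following lemma. It is a simple relative of the matrices of models in \cite{FS} and of the high Davies-trees of \cite{SS}; we include a direct proof.

\begin{lemma}\label{l:part}
Under the assumption of Theorem \ref{t:main}.2, the family $[\lambda]^{\le\omega}$ has a partition into pieces of size at most $\theta$ such that for every countable set $T$ only countably many pieces meet $\pw(T)$.
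\end{lemma}

\begin{proof}
Call a family of countable sets \emph{tame} if it has such a partition. Subfamilies and countable unions of tame families are tame. A family is also tame if it has a partition into tame pieces such that each $\pw(T)$, with $T$ countable, meets only countably many of them. We show by induction on the cardinal $\mu\le\lambda$ that $[\mu]^{\le\omega}$ is tame.

For $\mu\le\theta$ one piece suffices. If $\cf(\mu)>\omega$, partition the countable subsets of $\mu$ according to their suprema. The pieces are tame by induction, and the subsets of a countable set of ordinals have only countably many suprema.

Let $\mu>\theta$ and $\cf(\mu)=\omega$. The assumption gives, by induction, that $\nu^\omega\le\nu^+$ for $\theta\le\nu<\mu$. Fix infinite cardinals $\mu_n$ increasing to $\mu$ and an enumeration $[\mu]^{\le\omega}=\{A_\alpha:\alpha<\mu^+\}$. As $\mu$ is singular, $\square_\mu$ provides clubs $C_\alpha\su\alpha$ of order type less than $\mu$, for limit $\alpha<\mu^+$, such that $C_\gamma=C_\alpha\cap\gamma$ for every limit point $\gamma<\alpha$ of $C_\alpha$. By recursion on $\alpha<\mu^+$ choose sets $Z_{\alpha,n}\su\mu$ with $|Z_{\alpha,n}|\le\mu_n$ $(n<\omega)$ so that each of the following sets is contained in some $Z_{\alpha,n}$:
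\begin{enumerate}
\item[(i)] $A_\alpha$, and every countable subset of any $Z_{\beta,k}$ with $\beta<\alpha$;
\item[(ii)] $Y_{\alpha,k}=\bigcup_{\beta\in C_\alpha}Z_{\beta,k}$, for $k<\omega$, if $\alpha$ is a limit ordinal.
\end{enumerate}
This is possible, since (i) lists at most $\mu$ countable sets and (ii) lists countably many sets of size less than $\mu$.

For countable $R\su\mu$ let $\rho(R)$ be the least $\alpha$ such that $R\su Z_{\alpha,n}$ for some $n$. The fibers of $\rho$ are tame by induction. It remains to see that $\rho[\pw(T)]$ is countable for countable $T\su\mu$. Otherwise take $R_\eta\su T$ $(\eta<\omega_1)$ with $\rho(R_\eta)$ strictly increasing to some $\alpha<\mu^+$. By (i), each $R_\eta$ is contained in some $Y_{\alpha,k}$, and the same $k$ works for all $\eta$ in an uncountable set $\Gamma$. The countable set $T\cap Y_{\alpha,k}$ is contained in $Y_{\gamma,k}$ for a limit point $\gamma<\alpha$ of $C_\alpha$, because $\cf(\alpha)=\omega_1$. By (ii), $\rho(R_\eta)\le\gamma$ for all $\eta\in\Gamma$, a contradiction.
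\end{proof}

Next we set up the forcing. A countable base of $X$ defines a map $X\to2^\omega$, and every Borel subset of $X$ is the preimage of a Borel set under this map. So we may assume that $X=2^\omega$. We may also assume that $I$ is an ordinal.

For $S\su\lambda$ let $\B_S$ be the algebra of Baire subsets of $2^S$ modulo the meager sets in the Cohen case, and modulo the null sets in the random case. It is a complete subalgebra of the ccc algebra $\B=\B_\lambda$, with which we force. Names for reals are regarded as countable sequences in $\B$. We use three standard facts.
\begin{enumerate}
\item[(B1)] Every countable subset of $\B$ lies in $\B_S$ for a countable $S$, and $|\B_S|\le\theta$ for countable $S$.
\item[(B2)] If $S\cap S'=\es$, then nonzero elements of $\B_S$ and of $\B_{S'}$ are compatible.
\item[(B3)] If a real $\dot x$ and a code of a Borel set $\dot F$ are given by $\B_S$-names, then by absoluteness $\bv{\dot x\in\dot F}$ belongs to $\B_S$ and can be computed there. Hence the isomorphism $\B_S\to\B_{S'}$ induced by a bijection $S\to S'$ respects these Boolean values.
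\end{enumerate}
For each $i\in I$ fix a name for a Borel code of $F_i$ and a countable $S_i\su\lambda$ such that it is a $\B_{S_i}$-name.

A \emph{test} is a triple $q=(T,p,\dot x)$, where $T\su\lambda$ is countable, $0\ne p\in\B_T$, and $\dot x$ is a $\B_T$-name for an element of $2^\omega$. Put
\[
E(q)=\{i\in I:p\wedge\bv{\dot x\in\dot F_i}\ne0\}.
\]
Enlarging $T$ does not change $E(q)$. For $R\su T\cap T'$, the tests $(T,p,\dot x)$ and $(T',p',\dot x')$ are \emph{isomorphic over $R$} if some bijection $T\to T'$ fixing $R$ pointwise carries $p$ to $p'$ and $\dot x$ to $\dot x'$. By (B1) and $\theta^\omega=\theta$, there are at most $\theta$ isomorphism classes over a given $R$.

Fix a partition $\Pi$ of $[\lambda]^{\le\omega}$ into pieces of size at most $\theta$. For statement 2 we take the one in Lemma \ref{l:part}; for statement 1 singletons will do. A \emph{pattern} is a triple $w=(P,R,\sigma)$, where $P\in\Pi$, $R$ is a countable subset of $\bigcup P$, and $\sigma$ is an isomorphism class of tests over $R$. For $W\su I$ write
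\[
W(R,T)=\{i\in W:S_i\cap T\su R\}.
\]
Finally, for a pattern $w=(P,R,\sigma)$ and $q=(T,p,\dot x)\in\sigma$ let
\[
E_w(q)=\{i\in E(q):S_i\cap T\su R\text{ and }S_i\cap R\in P\},\qquad W_w=\bigcup_{q\in\sigma}E_w(q).
\]

\begin{lemma}\label{l:pat}
Each $i\in I$ belongs to $W_w$ for at most $\theta$ patterns $w$. If $w=(P,R,\sigma)$ and $q=(T,p,\dot x)\in\sigma$, then $W_w(R,T)=E_w(q)$.
\end{lemma}

\begin{proof}
If $i\in W_w$, then $P$ contains a subset of $S_i$, which leaves at most $\theta$ choices for $P$. Since $|\bigcup P|\le\theta$, there are then at most $\theta$ choices for $R$ and $\sigma$.

Clearly $E_w(q)\su W_w(R,T)$. The converse is an isomorphism of names argument. Let $i\in W_w(R,T)$, say $i\in E_w(q')$ with $q'=(T',p',\dot x')\in\sigma$. Then $S_i\cap T=S_i\cap R=S_i\cap T'$. So an isomorphism from $q'$ to $q$ over $R$, together with the identity on $S_i$, is a bijection $T'\cup S_i\to T\cup S_i$. By (B3) it carries the nonzero element $p'\wedge\bv{\dot x'\in\dot F_i}$ to $p\wedge\bv{\dot x\in\dot F_i}$. Hence $i\in E_w(q)$.
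\end{proof}

For a pattern $w=(P,R,\sigma)$ let $m(w)$ be the minimum of $|W_w(R,T)|$ over all countable $T\su\lambda$, and fix a countable set $T_w$ at which it is attained.

\begin{lemma}\label{l:col}
There is $c:I\to\On$ such that for every pattern $w=(P,R,\sigma)$ and every countable $T\su\lambda$,
\[
|W_w(R,T)|\ge\theta\quad\text{implies}\quad\max\{\theta,m(w)\}\su c[W_w(R,T)].
\]
\end{lemma}

\begin{proof}
Fix $w$, and with it $R$. We first show that each $W\su I$ has a subset $W^*$ of size at most $\theta$ such that for countable $T$,
\begin{equation}\label{e:star}
|W(R,T)|\ge\theta\quad\text{implies}\quad|W^*(R,T)|=\theta .
\end{equation}
Build an increasing sequence of sets $W^\eta\su W$ $(\eta<\omega_1)$ of size at most $\theta$, and write $Z^\eta=\bigcup_{i\in W^\eta}S_i$. For every countable $T\su Z^\eta$ with $|W(R,T)|\ge\theta$ we put $\theta$ elements of $W(R,T)$ into $W^{\eta+1}$. Let $W^*=\bigcup_\eta W^\eta$ and $Z=\bigcup_\eta Z^\eta$. For any countable $T$, the set $T\cap Z$ lies in some $Z^\eta$, and
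\[
W(R,T)\su W(R,T\cap Z),\qquad W^*(R,T)=W^*(R,T\cap Z).
\]
This proves \eqref{e:star}. It also shows that $W^*(R,T)$ takes at most $\theta$ values as $T$ varies.

If $m(w)\le\theta$, let $W_{w,\xi}=(W_w)^*$ for $\xi<\theta$. If $m(w)>\theta$, define pairwise disjoint sets by
\[
W_{w,\xi}=\Big(W_w\sm\bigcup_{\eta<\xi}W_{w,\eta}\Big)^*\qquad(\xi<m(w)).
\]
Here fewer than $m(w)$ elements have been removed at each step. Thus in both cases $|W_w(R,T)|\ge\theta$ implies $|W_{w,\xi}(R,T)|=\theta$ for all $\xi<\max\{\theta,m(w)\}$.

Now consider all triples $(w,\xi,D)$ in which $D$ has size $\theta$ and is of the form $W_{w,\xi}(R,T)$. By Lemma \ref{l:pat} and the construction, each $i$ belongs to the set $D$ of at most $\theta$ triples. We finish as in \cite[Theorem 3.1]{EMS}. Join two triples if their sets $D$ meet. The components of this graph have size at most $\theta$. Enumerating each component in order type at most $\theta$, we can choose pairwise distinct representatives $i(w,\xi,D)\in D$. Give $i(w,\xi,D)$ the color $\xi$, and all other indices the color $0$.
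\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For statements 1 and 2 we use the coloring $c\in V$ of Lemma \ref{l:col}. Suppose that in $V[G]$ some $x$ satisfies $|\HH(x)|=\kappa$ and $\xi\notin c[\HH(x)]$, where $\xi<\kappa$. Take a test $q=(T,p,\dot x)$ such that $\dot x$ names $x$ and $p\in G$ forces $\xi\notin c[\HH(\dot x)]$. Then $\HH(x)\su E(q)$, so $|E(q)|\ge\kappa$, and $\xi\notin c[E(q)]$. Hence it is enough to prove in $V$ that $|E(q)|\su c[E(q)]$ for all tests $q=(T,p,\dot x)$ with $|E(q)|>\theta$, and for statement 2 also for those with $|E(q)|=\theta$.

1. Let $|E(q)|>\theta$ and $\xi<|E(q)|$. Put $\nu=\max\{\theta,|\xi|\}^+\le|E(q)|$. Closing off in $\omega_1$ steps, choose $M$ with $T\su M\su\lambda$ and $|M|\le\theta$ such that $T_w\su M$ for every pattern $w=(P,R,\sigma)$ with $R\su M$ and $R\in P$. Since $M$ has at most $\theta$ countable subsets, there is $R\su M$ such that
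\[
J=\{i\in E(q):S_i\cap M=R\}
\]
has size at least $\nu$. Replace $T$ by $T\cup R$. Let $P$ be the piece of $\Pi$ containing $R$, let $\sigma$ be the class of $q$ over $R$, and let $w=(P,R,\sigma)$. As $T\su M$, we have $J\su E_w(q)\su W_w$. As $T_w\su M$, we even have $J\su W_w(R,T_w)$. Therefore $m(w)\ge\nu$. By Lemmas \ref{l:col} and \ref{l:pat}, $\xi\in c[W_w(R,T)]\su c[E(q)]$.

2. Let $|E(q)|=\theta$. Only countably many pieces of $\Pi$ meet $\pw(T)$, and $\cf(\theta)>\omega$. So for some $P\in\Pi$ the set $J=\{i\in E(q):S_i\cap T\in P\}$ has size $\theta$. Let $R=T\cap\bigcup P$, let $\sigma$ be the class of $q$ over $R$, and let $w=(P,R,\sigma)$. Then $J\su E_w(q)=W_w(R,T)\su E(q)$, and Lemma \ref{l:col} gives $\theta\su c[E(q)]$.

3. Now $\lambda$ is uncountable and $V[G]$ has only $\lambda$ Borel sets. If a set occurs in $\HH$ more than $\omega_1$ times, keep only $\omega_1$ of its occurrences. This does not affect which $\HH(x)$ are uncountable, so we may assume from the outset that $I\le\lambda$. Recursively choose pairwise disjoint countably infinite sets $Z_i\su\lambda\sm S_i$ $(i\in I)$. Let $\{b_{i,n}:n<\omega\}$ be an infinite maximal antichain in $\B_{Z_i}$, and let $c(i)$ be the $n$ for which $b_{i,n}\in G$.

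Suppose that for some test $q=(T,p,\dot x)$ the condition $p$ forces that $\HH(\dot x)$ is uncountable and omits the color $n$. Then $E(q)$ is uncountable, so $Z_i\cap T=\es$ for some $i\in E(q)$. The nonzero element $p\wedge\bv{\dot x\in\dot F_i}$ belongs to $\B_{T\cup S_i}$, so by (B2) it is compatible with $b_{i,n}$. This contradicts the choice of $p$.
\end{proof}

\section{Special ground models}\label{s:neg}

In this section we show that the three statements of Theorem \ref{t:main} are sharp. We use the following consequences of Martin's Axiom (MA), see \cite{BJ,J}.
\begin{enumerate}
\item[(M1)] The cardinal $\cc$ is regular and $2^{<\cc}=\cc$. Every subset of $2^\omega$ of size less than $\cc$ is a meager $Q$-set, and fewer than $\cc$ meager sets do not cover $2^\omega$.
\item[(M2)] Given fewer than $\cc$ functions from $\omega$ to a countable set, there are sets $\varphi(n)$ with $|\varphi(n)|\le2^n$ such that each of the given functions $h$ satisfies $h(n)\in\varphi(n)$ for all large $n$.
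\end{enumerate}

\subsection{Martin's Axiom}

\begin{theorem}\label{t:MA}
Let $V$ satisfy MA, and let $\kappa$ be a cardinal with $\omega_1\le\kappa<\theta=\cc^V$. In every ccc extension of $V$ there is a $\kappa$-fold cover of $\real$ by distinct translates of a compact set which does not split into $\omega_1$ subcovers.
\end{theorem}

\begin{proof}
In $V$, list $[\theta]^{<\theta}$ as $\{Y_\alpha:\alpha<\theta\}$ with $Y_\alpha\su\alpha$. Using (M1), choose recursively meager $F_\sigma$ sets $E_\alpha\su2^\omega$ and distinct points $a_\alpha\in2^\omega$ so that
\[
\{\beta<\alpha:a_\beta\in E_\alpha\}=Y_\alpha,\qquad a_\alpha\notin\bigcup_{\beta\le\alpha}E_\beta.
\]
Every subset of $A=\{a_\alpha:\alpha<\theta\}$ of size less than $\theta$ is then $F_\sigma$ in $A$.

It follows that each $Y\su A$ of size $\theta$ contains a set of size $\kappa$ which is closed in $A$. This is immediate if $\cf(\kappa)>\omega$. Otherwise take uncountable regular cardinals $\kappa_n$ increasing to $\kappa$, and a point $y\in Y$ all of whose neighborhoods contain $\theta$ points of $Y$. For each $n$ choose a subset of $\{a\in Y:a|_n=y|_n\}$ of size $\kappa_n$ which is closed in $A$. The union of these sets and $\{y\}$ is as required.

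Let $c:A\to\omega_1$ belong to a ccc extension. There is $\beta:A\to\omega_1$ in $V$ with $c\le\beta$, and $\beta$ is constant on a set $Y\in V$ of size $\theta$. Hence $c$ is bounded on a relatively closed set of size $\kappa$. So $A$ is $(\kappa,\omega_1)$-indivisible in the extension, and Proposition \ref{p:red} applies there.
\end{proof}

Thus $\theta$ cannot be lowered in Theorem \ref{t:main}.2, and $\omega$ colors cannot be replaced by $\omega_1$ in Theorem \ref{t:main}.3. Adding $\omega_2$ Cohen reals to a model of $\mathrm{MA}+\cc=\omega_2$, we also obtain a consistent negative answer to \cite[Problem 8.1]{EMS} for the closed subsets of $\real$.

\begin{corollary}
It is consistent that all $\omega_1$-fold closed covers of $\real$ split into infinitely many subcovers, but not all of them split into $\omega_1$ subcovers.
\end{corollary}

\subsection{Chang's Conjecture}

The principle $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ states that every structure of size $\aleph_{\omega+1}$ in a countable language, with a distinguished subset of size $\aleph_\omega$, has an elementary substructure of size $\aleph_1$ which meets that subset in a countable set. Levinski, Magidor and Shelah \cite{LMS} proved it consistent with GCH, from a hypothesis slightly stronger than a huge cardinal.

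\begin{theorem}\label{t:CC}
Every model $V_0$ of $\mathrm{GCH}+(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ has a generic extension $V$ satisfying GCH with the following property. After adding $\lambda\ge\aleph_\omega$ Cohen or random reals to $V$, there is an $\omega_1$-fold cover of $\real$ by distinct translates of a compact set which does not split into $\omega_1$ subcovers. If $\lambda=\aleph_\omega$, there is one which does not split into two subcovers.
\end{theorem}

So the additional assumptions in statements 2 and 3 of Theorem \ref{t:main} cannot be omitted. The idea of applying a small forcing to $V_0$ before studying the Cohen or the measure algebra of weight $\aleph_\omega$ comes from \cite{FGSS} and \cite{BDS}. For random reals we need the following known consequence of MA.

\begin{lemma}\label{l:lower}
Assume $\mathrm{MA}+\cc>\omega_1$. If $T$ is countable and $b_\alpha$ $(\alpha<\omega_1)$ are nonzero elements of the measure algebra of $2^T$, then for some uncountable set of indices the $b_\alpha$ have a common nonzero lower bound.
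\end{lemma}

\begin{proof}
Choose clopen sets $e_{\alpha,n}$ such that $b_\alpha\triangle e_{\alpha,n}$ has measure less than $8^{-n}$. Apply (M2) to the functions $n\mapsto e_{\alpha,n}\triangle e_{\alpha,n+1}$. We may assume that $\varphi(n)$ consists of clopen sets of measure less than $2\cdot8^{-n}$. Then the measure of $u_k=\bigcup_{n\ge k}\bigcup\varphi(n)$ tends to $0$. For each $\alpha$ and all large $k$ we have $0\ne e_{\alpha,k}\sm u_k\le b_\alpha$ in the measure algebra. There are only countably many elements of the form $e\sm u_k$ with $e$ clopen, so one of them serves uncountably many $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:CC}]
Let $\mu=\aleph_\omega$, and let $I$ be the set of all functions $\omega\to\mu$ in $V_0$. Thus $|I|=\mu^+$. Force $\mathrm{MA}+\cc=\omega_2$ over $V_0$ by a ccc poset of size $\omega_2$, obtaining $V_1$. Then collapse $\omega_2$ to $\omega_1$ with countable conditions, obtaining $V$. The second poset also has size $\omega_2$, and it adds no countable sequences of ordinals. Hence $V$ satisfies GCH, and $\omega_1$, $\aleph_\omega$ and $\aleph_{\omega+1}$ are the same in all three models. We record two facts.
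\begin{enumerate}
\item[(C)] In $V_0$, if $|Y|=\mu^+$ and $S_f\su\mu$ is countable for $f\in Y$, then some countable $T\su\mu$ contains $S_f$ for uncountably many $f$.
\item[(S)] In an extension by a poset of size at most $\mu$, every set of $\mu^+$ ground model elements has a subset of size $\mu^+$ which belongs to the ground model.
\end{enumerate}
For (C), apply Chang's Conjecture to the disjoint union of $Y$ and $\mu$, with countably many functions enumerating the sets $S_f$. For (S), note that a single condition in the generic filter forces $\mu^+$ elements into the set. We also apply (S) to functions, viewed as sets of pairs.

Call a tree $R\su\mu^{<\omega}$ \emph{thin} if its $n$th level $R_n$ has size at most $2^n$ for all large $n$. We claim the following.
\begin{enumerate}
\item[(T)] If $T\su\mu$ is countable in $V_0$, and $Y\in V_1$ is an uncountable subset of $I\cap T^\omega$, then there is a thin tree $R\in V_1$ such that $I\cap[R]$ is an uncountable subset of $Y$.
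\end{enumerate}
Indeed, $|I\cap T^\omega|=\omega_1$ by CH in $V_0$. Work in $V_1$ and apply (M2) to the functions $n\mapsto f|_n$ for $f\in Y$. After passing to an uncountable subset of $Y$, we have $f|_n\in\varphi(n)$ for all $f\in Y$ and all $n\ge n_0$. Since $T^\omega$ embeds in $2^\omega$, by (M1) some uncountable $Y'\su Y$ is closed in $I\cap T^\omega$. The tree of finite initial segments of members of $Y'$ satisfies (T).

Now let $V[G]$ be the extension by $\lambda\ge\mu$ Cohen or random reals. In $V$, assign to each $t\in\mu^n$ a block of $n+1$ coordinates of $\lambda$, all blocks being disjoint. Let $g(t)\in\{0,1\}^{n+1}$ be the value of the generic function on the block of $t$. Put
\[
a_f=(g(f|_n))_{n<\omega}\quad(f\in I),\qquad A=\{a_f:f\in I\}.
\]
So $A$ is a subset of $\prod_n\{0,1\}^{n+1}$, which we identify with $2^\omega$.

Let $R\in V$ be thin and $f\in I\sm[R]$. For all large $n$ the event $g(f|_n)\notin g[R_n]$ is clopen and has probability at least $1/2$. For different $n$ these events depend on disjoint finite sets of coordinates. So one of them occurs, in both the Cohen and the random case. Consequently, for $f\in I$,
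\[
f\in[R]\quad\text{if and only if}\quad a_f\in\prod_ng[R_n].
\]
Taking $R$ to be a single branch, we see that $f\mapsto a_f$ is injective. We identify $I$ with $A$. The equivalence shows that $I\cap[R]$ is relatively closed for each thin $R\in V$.

Let $c:I\to\omega_1$ be in $V[G]$. By the ccc, $c$ is bounded by a function $\beta:I\to\omega_1$ from $V$. By two applications of (S), $\beta$ is constant on some $Y\in V_0$ of size $\mu^+$. By (C), $Y\cap T^\omega$ is uncountable for some countable $T\in V_0$. By (T), $c$ is bounded on an uncountable relatively closed set. Thus $A$ is $(\omega_1,\omega_1)$-indivisible.

Let now $\lambda=\mu$. We show that $A$ is $(\omega_1,2)$-indivisible. In the Cohen case $\B$ has a dense subset of size $\mu$. So by three applications of (S), every $c:I\to2$ in $V[G]$ is constant on some $Y\in V_0$ of size $\mu^+$, and we conclude as before.

In the random case let $p\ne0$ force $\dot c:I\to2$. In $V$ there are $j<2$ and $Y\su I$ of size $\mu^+$ such that $b_f=p\wedge\bv{\dot c(f)=j}\ne0$ for $f\in Y$. The models $V$ and $V_1$ have the same countable sequences of ordinals, so they have the same codes for Baire subsets of $2^\mu$, and we may identify their measure algebras. Shrinking $Y$ by (S), we may assume that $(b_f)_{f\in Y}\in V_1$. In $V_1$ choose countable sets $S_f\su\mu$ containing the range of $f$, with $b_f\in\B_{S_f}$. By the ccc, each $S_f$ can be taken to be a countable set of $V_0$. Shrinking $Y$ by (S) again, we may assume that $(S_f)_{f\in Y}\in V_0$.

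By (C), some countable $T\in V_0$ contains $S_f$ for uncountably many $f\in Y$. By Lemma \ref{l:lower} in $V_1$, there are an uncountable $Y'\su Y\cap T^\omega$ in $V_1$ and $r\ne0$ with $r\le b_f$ for all $f\in Y'$. Then $r\le p$, and by (T) the condition $r$ forces that $\dot c$ is constant on an uncountable relatively closed set. As $p$ was arbitrary, $A$ is $(\omega_1,2)$-indivisible.

Both assertions of the theorem now follow from Proposition \ref{p:red}.
\end{proof}

Some large cardinal assumption is necessary for Theorem \ref{t:CC}. If $0^\#$ does not exist in $V$, then Jensen's Covering Theorem gives the assumption of Theorem \ref{t:main}.2 for every $\lambda$.

\section{$Q$-sets and small covers}\label{s:Q}

We turn to the negative half of the independence result. Under $MA_\kappa(\sigma\text{-centered})$ every subset of $2^\omega$ of size $\kappa$ is a $Q$-set, so the first theorem below contains \cite[Theorem 6.1]{EMS} for $\real$.

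\begin{theorem}\label{t:Q}
If there is a $Q$-set of size $\kappa\ge\omega$, then $\real$ has a $\kappa$-fold cover by distinct translates of a compact set which does not split into two subcovers.
\end{theorem}

\begin{theorem}\label{t:small}\leavevmode
\begin{enumerate}
\item If $\dd=\omega_1$ and there is an uncountable $Q$-set, then $\real$ has an $\omega_1$-fold cover by $\omega_1$ distinct translates of a compact set which does not split into two subcovers.
\item If $\dd>\omega_1$, then every $\omega_1$-fold closed cover of size $\omega_1$ of a Polish space splits into $\omega_1$ subcovers.
\end{enumerate}
\end{theorem}

The assumption of statement 1 is consistent with ZFC. Indeed, Chodounsk\'y \cite{Ch} (see also \cite[Section 4]{CDHV}, and the earlier work of Judah and Shelah \cite{JS}) proved that $\dd=\omega_1$ is consistent with the existence of a \emph{strong $Q$-sequence}. This is a sequence of infinite sets $a_\alpha\su\omega$ $(\alpha<\omega_1)$ such that for any choice of $x_\alpha\su a_\alpha$ there is $x\su\omega$ with $x\cap a_\alpha=x_\alpha$ modulo finite sets for all $\alpha$. Since $\{a:a\cap x\text{ is finite}\}$ is $F_\sigma$, the choices $x_\alpha\in\{\es,a_\alpha\}$ show that the $a_\alpha$ form an uncountable $Q$-set. So \cite[Problem 8.4]{EMS} has an affirmative answer.

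\begin{corollary}
It is consistent that $\real$ has an $\omega_1$-fold closed cover of size $\omega_1$ without two disjoint subcovers. If there is an uncountable $Q$-set, such a cover exists if and only if $\dd=\omega_1$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{t:Q}]
By Proposition \ref{p:red} it suffices to find a $(\kappa,2)$-indivisible set. If $\cf(\kappa)>\omega$, the $Q$-set itself will do: one color class has size $\kappa$, and it is a countable union of relatively closed sets.

If $\kappa>\cf(\kappa)=\omega$, let $\kappa_n$ be uncountable regular cardinals increasing to $\kappa$. If $\kappa=\omega$, let $\kappa_n=1$. Place $Q$-sets $A_n$ of size $\kappa_n$ in pairwise disjoint clopen subsets of $2^\omega$, and let $A=\bigcup_nA_n$. For a coloring of $A$ with two colors, each $A_n$ has a relatively closed monochromatic subset of size $\kappa_n$. Infinitely many of these subsets have the same color. Their union is closed in $A$ and has size $\kappa$.
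\end{proof}

For a cover of size $\omega_1$ we cannot afford the singletons used in Proposition \ref{p:red}.2. Instead, we let each relevant point carry evidence that it is covered uncountably often. The evidence is checked by $\omega_1$ Borel conditions.

\begin{proof}[Proof of Theorem \ref{t:small}.1]
Let $\{a_\alpha:\alpha<\omega_1\}$ be a $Q$-set, enumerated injectively. Let $X$ be the Cantor space of all $x=(z,(z_{n,k})_{n,k<\omega})$, where $z$ and the $z_{n,k}$ are subsets of $2^{<\omega}$. Consider the closed sets $F_\alpha=\{x\in X:a_\alpha\in[z]\}$. Say that $\alpha$ has \emph{label $n$ in $x$} if $a_\alpha\in\bigcup_k[z_{n,k}]$. Let $Z$ be the set of those $x$ which satisfy, for all $\alpha<\beta<\omega_1$:
\begin{enumerate}
\item[(i)] $\alpha$ has a label in $x$;
\item[(ii)] if $\alpha$ and $\beta$ have a common label in $x$, then $x\in F_\gamma$ for some $\gamma\in[\alpha,\beta)$.
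\end{enumerate}
If $x\in Z$, then uncountably many ordinals share a label, so $x$ lies in uncountably many $F_\gamma$. For fixed $\alpha$ and $\beta$ both conditions are Borel, so $X\sm Z$ is a union of $\omega_1$ Borel sets. A nonempty Borel set is a continuous image of $\omega^\omega$, hence a union of $\dd=\omega_1$ compact sets. So $X\sm Z$ is a union of $\omega_1$ compact sets. Take each of them $\omega_1$ times, and add the sets $F_\alpha$. We obtain an $\omega_1$-fold closed cover of $X$ of size $\omega_1$.

Color this cover with two colors. Uncountably many $F_\alpha$ get the same color. By the $Q$-set property there is $z$ such that $S=\{\alpha:a_\alpha\in[z]\}$ is uncountable and all $F_\alpha$ with $\alpha\in S$ have that color. The map $\alpha\mapsto\min(S\sm\alpha)$ has countable fibers. Choose $\ell:\omega_1\to\omega$ injective on each fiber. If $\alpha<\beta$ and $\ell(\alpha)=\ell(\beta)$, then $S$ meets $[\alpha,\beta)$. By the $Q$-set property again, choose $z_{n,k}$ so that $a_\alpha\in\bigcup_k[z_{n,k}]$ exactly when $\ell(\alpha)=n$. The resulting point $x$ lies in $Z$, so it is covered only by the $F_\alpha$ with $\alpha\in S$. Thus the cover does not split into two subcovers, and Proposition \ref{p:red}.1 completes the proof.
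\end{proof}

For statement 2 we need two lemmas. The first replaces the Baire Category Theorem. Its proof is a variant of Hurewicz's classical argument for the Menger property.

\begin{lemma}\label{l:baire}
Let $(F_i)_{i\in J}$ be a closed cover of a nonempty compact metric space $C$, with $|J|<\dd$. If $J$ is the increasing union of sets $J_m$ $(m<\omega)$, then $\bigcup_{i\in J_m}F_i$ has nonempty interior for some $m$.
\end{lemma}

\begin{proof}
Otherwise there are finite sets $E_m\su C\sm\bigcup_{i\in J_m}F_i$ such that every point of $C$ is within distance $2^{-m}$ of $E_m$. For $i\in J$ choose a strictly increasing $g_i:\omega\to\omega$ such that $\operatorname{dist}(E_m,F_i)>2^{1-g_i(m)}$ whenever $i\in J_m$. Let $g_i^k$ denote the $k$th iterate of $g_i$. Since $|J|<\dd$, there is a strictly increasing sequence $(m_k)$ such that for each $i$ we have $m_k>g_i^k(k)$ infinitely often.

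Then for each $i$ also $m_{k+1}\ge g_i(m_k)$ infinitely often. Indeed, if this failed from $k_0$ on, we would have $m_k\le g_i^{k-k_0}(m_{k_0})\le g_i^k(k)$ for all large $k$.

Choose $y_k\in E_{m_k}$ with $\operatorname{dist}(y_k,y_{k+1})\le2^{-m_{k+1}}$, and let $y=\lim y_k$. Given $i$, take $k$ with $i\in J_{m_k}$ and $m_{k+1}\ge g_i(m_k)$. Then
\[
\operatorname{dist}(y,y_k)\le2^{1-m_{k+1}}<\operatorname{dist}(E_{m_k},F_i),
\]
so $y\notin F_i$. Hence $y$ is not covered, a contradiction.
\end{proof}

Fix a special Aronszajn tree $\T$. Thus $\T$ has height $\omega_1$, its levels $\T_\gamma$ are countable, and some $s:\T\to\omega$ is injective on chains. The \emph{cone} $a^\uparrow$ of a set $a\su\T$ consists of the nodes that are above or equal to a member of $a$. The second lemma is a form of a well-known fact from \cite{BMR}.

\begin{lemma}\label{l:tree}
Let $\Gamma\su\omega_1$ be uncountable and let $a_\gamma\su\T_\gamma$ be finite for $\gamma\in\Gamma$. Then there is an uncountable $\Gamma'\su\Gamma$ such that the cones $a_\gamma^\uparrow$ $(\gamma\in\Gamma')$ are pairwise disjoint.
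\end{lemma}

\begin{proof}
We may assume that $a_\gamma=\{a_\gamma(j):j<n\}$, where $n$ and $s(a_\gamma(j))$ do not depend on $\gamma$. If the conclusion fails, the Dushnik--Miller relation $\omega_1\to(\omega_1,\omega)^2$ gives infinitely many pairwise intersecting cones. Take $n^2+2$ of their indices, and let $\delta$ be the largest. For each of the other indices $\gamma$ there are $j,k<n$ with $a_\gamma(j)<a_\delta(k)$. Two indices $\gamma\ne\gamma'$ share the pair $(j,k)$. Then $a_\gamma(j)$ and $a_{\gamma'}(j)$ are distinct comparable nodes with the same value of $s$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small}.2]
Embed the space as a $G_\delta$ set in a compact metric space $X$. Replace the covering sets by their closures. Write the remainder as a countable union of compact sets, and add each of these $\omega_1$ times. It suffices to split the resulting cover of $X$. Index it as $(F_t)_{t\in\T}$, and say that $J\su\T$ \emph{covers} $P\su X$ if $P\su\bigcup_{t\in J}F_t$.

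Call a nonempty $P\su X$ \emph{narrow} if for uncountably many $\gamma$ there is a finite $a\su\T_\gamma$ whose cone covers $P$. We claim that $X$ is a countable union of narrow sets. Let $U$ be the union of all open sets that are countable unions of narrow sets. By the Lindel\"of property $U$ is such a union too. Suppose that $C=X\sm U\ne\es$. For every $\gamma$ the cone $\T_\gamma^\uparrow$ is cocountable, so it covers $C$. It is also the increasing union of a sequence of cones of finite subsets of $\T_\gamma$. By Lemma \ref{l:baire}, one of these cones covers $O_\gamma\cap C$ for some $O_\gamma$ which meets $C$ and belongs to a fixed countable base. One set $O$ occurs as $O_\gamma$ uncountably often. Then $O\cap C$ is narrow, so the open set $U\cup O=U\cup(O\cap C)$ contradicts the definition of $U$.

Write $X=\bigcup_{k<\omega}P_k$ with each $P_k$ narrow. Call a finite subset $b$ of a level \emph{$k$-rich} if for uncountably many $\gamma$ there is a finite $a\su\T_\gamma\cap b^\uparrow$ whose cone covers $P_k$. Each level has only countably many finite subsets. So, projecting the sets $a$ downwards, we see that every level contains a $k$-rich set. In the same way, if $b$ is $k$-rich then every higher level contains a $k$-rich subset of $b^\uparrow$.

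By Lemma \ref{l:tree}, for each $k$ there is an infinite sequence of $k$-rich sets with pairwise disjoint cones. Choose $\delta<\omega_1$ above the levels of all these countably many sets. Then for each $k$ the level $\T_\delta$ contains infinitely many pairwise disjoint $k$-rich sets. Since they are finite, we can recursively choose pairwise disjoint sets $b_k\su\T_\delta$ such that $b_k$ is $k$-rich.

By Lemma \ref{l:tree} again, $b_k^\uparrow$ contains pairwise disjoint cones $J_{k,\xi}$ $(\xi<\omega_1)$, each of which covers $P_k$. The sets $\bigcup_kJ_{k,\xi}$ $(\xi<\omega_1)$ are pairwise disjoint, and each covers $X$. Adding the unused indices to one of them gives the required splitting.
\end{proof}

\section{Open problems}\label{s:open}

The ground model of Theorem \ref{t:CC} is obtained by a preparatory forcing. We do not know whether this is needed.

\begin{problem}
Does the conclusion of Theorem \ref{t:CC} always hold with $V=V_0$?
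\end{problem}

The proof of Theorem \ref{t:small}.2 uses an Aronszajn tree, and so it is specific to $\omega_1$.

\begin{problem}
Let $\omega_1<\kappa<\dd$. Does every $\kappa$-fold closed cover of $\real$ of size $\kappa$ split into $\kappa$ subcovers?
\end{problem}

\end{document}
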